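\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThmA}{Theorem 1A}
\newtheorem*{ThmB}{Theorem 2A}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\om{\overline{\Omega}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Toda system]{Local uniqueness of bubbling sequences for the Toda system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $SU(N+1)$ Toda system
\[
-\Delta u_i=\sum_{k=1}^Na_{ik}\e_k^2h_ke^{u_k}\quad\mathrm{in}\ \Omega\subset\R^2,
\qquad u_i=0\quad\mathrm{on}\ \partial\Omega,
\]
and ask whether a bubbling solution is determined by $\e$, its blow up points and its local masses. If each $\log h_i$ is harmonic near the blow up points, the answer is yes for every $N$ and every pattern of bubbles, under a finite dimensional non-degeneracy condition. For general $h_i$ the answer is no, even at a non-degenerate maximum of the vortex Hamiltonian. In that case the profile of a fully bubbling sequence is a critical point of an explicit function on the space of entire solutions, and each non-degenerate critical point is the profile of exactly one sequence.
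\end{abstract}
\maketitle

\section{\bf Introduction}
Let $\Omega\subset\R^2=\C$ be a smooth bounded domain. This paper is about sequences of solutions of the Toda system
\begin{equation}\label{toda}
\begin{cases}
-\Delta u_{n,i}=\sum_{k=1}^Na_{ik}\,\e_{n,k}^2h_ke^{u_{n,k}}\quad&\mathrm{in}\quad\Omega,\\[1mm]
u_{n,i}=0&\mathrm{on}\quad\partial\Omega,
\end{cases}
\qquad i=1,\dots,N,
\end{equation}
where $0<\e_{n,i}\to0$ as $n\to+\infty$. Here $A=(a_{ik})$ is the Cartan matrix of $SU(N+1)$: $a_{ii}=2$, $a_{i,i\pm1}=-1$, and the other entries vanish. The functions $h_i\ge0$ are bounded, and they are smooth and positive near the points $q_j$ below.

For $N=1$, \eqref{toda} is the Gel'fand problem. For $N\geq2$ it describes holomorphic curves in $\C P^N$ and non-Abelian Chern--Simons vortices \cite{Do,Y}. Its blow up analysis is the basis of the existence and degree theory, see \cite{JLW,LWYang,LWZ2,LWZ1,WWZ}.

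\medskip
\noindent{\bf Definition 1.1.} \emph{Let ${\bf q}=(q_1,\dots,q_m)$ be distinct points of $\Omega$ and let $\rho^1,\dots,\rho^m\in\R^N\setminus\{0\}$. We call $u_n$ a bubbling sequence with data $({\bf q},\rho)$ if, as measures on $\om$,
\[
\e_{n,i}^2h_ie^{u_{n,i}}\rightharpoonup\sum_{j=1}^m\rho_i^j\delta_{q_j},\qquad i=1,\dots,N.
\]
Local uniqueness holds at $({\bf q},\rho)$ if any two such sequences with the same $\e_n$ coincide for $n$ large.}
\medskip

Let $G$ be the Dirichlet Green function of $-\Delta$ and $R(x,x')=G(x,x')+\frac1{2\pi}\log|x-x'|$. We write $G_{jl}=G$ for $l\ne j$ and $G_{jj}=R$. The vortex Hamiltonian is
\begin{equation}\label{ham}
\mathcal H(x_1,\dots,x_m)=\sum_{i,j}\rho_i^j\log h_i(x_j)+\frac12\sum_{j,l}(\rho^j\cdot A\rho^l)\,G_{jl}(x_j,x_l).
\end{equation}
Building on the method of Lin and Yan \cite{LY} and on \cite{BJLY0}, Bartolucci, Jevnikar, Lee and Yang solved the scalar problem.

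\begin{ThmA}[\cite{BJLY}]
Let $N=1$, $\rho^j=4\pi$, and let $h_1$ be smooth and positive on $\om$. If ${\bf q}$ is a non-degenerate critical point of $\mathcal H$, then local uniqueness holds at $({\bf q},\rho)$.
\end{ThmA}

Related results are known for singular Liouville equations \cite{GL,WZ}, for Liouville systems with non-negative coupling \cite{CLZ1} and for a skew-symmetric Chern--Simons system \cite{CLZ2}. To our knowledge the question has remained open for the Toda system, even for $N=2$. There are two obstacles. Several components may blow up at one point with different speeds \cite{DPR,MPW}. When they all have the same speed, the limit problem has a kernel of dimension $N(N+2)$, and translations and dilations account for only three of these directions.

\medskip
We first suppose that each $\log h_i$ is harmonic near each $q_j$. This includes $h_i\equiv1$, as well as positive singular sources away from the blow up set. Near $q_j$ we set $\tau_0=\tau_{N+1}=1$ and
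\begin{equation}\label{tau}
\tau_i=\exp\Big(-\sum_l\rho_i^lG(\cdot,q_l)-(A^{-1}\log h)_i\Big),\qquad b_i=\partial_z\log\frac{\tau_{i+1}}{\tau_i}.
\end{equation}
Let $W$ denote the Wronskian. If a bubbling sequence exists, we shall find holomorphic functions $f_0,\dots,f_N$ near $q_j$ such that $W(f_0,\dots,f_N)=1$ and $f_0,\dots,f_{i}$ span the kernel of $(\partial_z-b_{i})\cdots(\partial_z-b_0)$ for each $i$. Put $Y_i=W(f_0,\dots,f_{i-1})$.

For a holomorphic $\dot f=(\dot f_0,\dots,\dot f_N)$, let $\dot Y_i$ be the derivative of $Y_i$ in the direction $\dot f$. If $\dot Y_{N+1}=0$, we call the meromorphic map
\[
\eta=(\dot Y_1/Y_1,\dots,\dot Y_N/Y_N)
\]
a \emph{variation}. Let $\mathcal Z_j$ be the finite dimensional space of those variations for which every $\dot f_k$ lies in the span of $f_0,\dots,f_N$. It does not depend on the choice of $f$.

\medskip
\noindent{\bf Definition 1.2.} \emph{The data $({\bf q},\rho)$ are non-degenerate if $\xi=0$ is the only harmonic map $\xi:\Omega\setminus\{q_1,\dots,q_m\}\to\R^N$ which vanishes on $\partial\Omega$ and satisfies, for every $j$,}
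\begin{itemize}
\item[(a)] \emph{$\xi-\re\zeta$ is bounded near $q_j$ for some $\zeta\in\mathcal Z_j$;}
\item[(b)] \emph{$\Res_{q_j}(\zeta\cdot A\partial_z\xi)=0$ for all $\zeta\in\mathcal Z_j$.}
\end{itemize}
\medskip

The dot product is bilinear, and (b) is a finite linear system for the principal parts of $\xi$.

\begin{theorem}\label{th1}
Let $N\ge1$, let $({\bf q},\rho)$ be the data of a bubbling sequence, and let each $\log h_i$ be harmonic near each $q_j$. If $({\bf q},\rho)$ is non-degenerate, then local uniqueness holds. Moreover:
\begin{itemize}
\item[$(i)$] If each $\rho^j$ is $4\pi$ times a coordinate vector, then $({\bf q},\rho)$ is non-degenerate if and only if $\det D^2\mathcal H({\bf q})\neq0$.
\item[$(ii)$] If $m=1$ and $\Omega,h_1,\dots,h_N$ are invariant under a rotation of order $\ell>2N$ about $q_1$, then $({\bf q},\rho)$ is non-degenerate, whatever $\rho$ is.
\end{itemize}
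\end{theorem}

Nothing is assumed on the ratios of the $\e_{n,i}$ or on the speeds of the components. Thus towers and clusters of bubbles are covered.

\medskip
For general $h_i$ the answer is different. Here we consider the fully bubbling sequences of \cite{JLW,LWZ2,LWZ1}. The solutions of
\begin{equation}\label{entire}
-\Delta U_i=\sum_ka_{ik}e^{U_k}\quad\mathrm{in}\ \R^2,\qquad\int_{\R^2}e^{U_i}<+\infty,
\end{equation}
form a family $U(\cdot\,;\alpha,c)$ with $\alpha\in\R^N$ and $c\in\C^{N(N+1)/2}$, recalled in section 2. They satisfy $U_i=\alpha_i-4\log|y|+o(1)$ at infinity and $\int e^{U_i}=4\pi i(N+1-i)$.

\medskip
\noindent{\bf Definition 1.3.} \emph{A bubbling sequence with $\rho_i^j=4\pi i(N+1-i)$ is fully bubbling if for each $j$ there are $p_{n,j}\to q_j$ and $\delta_{n,j}\to0$ such that the functions
\begin{equation}\label{scaled}
V_{n,i}^j(y)=\log\big(\delta_{n,j}^2\e_{n,i}^2h_ie^{u_{n,i}}\big)(p_{n,j}+\delta_{n,j}y)
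\end{equation}
are uniformly bounded above for $|y|\le r/\delta_{n,j}$, with $r>0$ fixed, and converge locally uniformly to some $U_i(\cdot\,;\alpha^j,c^j)$.}
\medskip

Suppose that $\e_{n,i}/\delta_n\to t_i\in(0,\infty)$ for some $\delta_n\to0$, and set
\begin{equation}\label{alpha}
F_{ij}(x)=\log h_i(x)+8\pi\sum_lG_{jl}(x,q_l),\qquad\alpha_i^j=2\log t_i+F_{ij}(q_j).
\end{equation}
We say that $u_n$ has \emph{profile} $c=(c^1,\dots,c^m)$ if Definition 1.3 holds with $p_{n,j}=q_j$, $\delta_{n,j}=\delta_n$ and these $\alpha^j$. With $\beta_i^j=\int_{\R^2}y\,e^{U_i(y;\alpha^j,c^j)}dy$, we define
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(c)={}&\frac12\sum_{i,j}\int_{\R^2}D^2F_{ij}(q_j)[y,y]\Big(e^{U_i(y;\alpha^j,c^j)}-e^{U_i(y;\alpha^j,0)}\Big)dy\\
&+\frac12\sum_{i,k,j,l}a_{ik}\,\nabla_x\nabla_{x'}G_{jl}(q_j,q_l)[\beta_i^j,\beta_k^l].
\end{aligned}
\end{equation}

\begin{theorem}\label{th2}
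$(i)$ For a fully bubbling sequence, the ratios $\e_{n,i}/\e_{n,k}$ are bounded and
\begin{equation}\label{grad}
\nabla F_{ij}(q_j)=0\quad\mbox{for all }i,j.
\end{equation}
If $\det D^2\mathcal H({\bf q})\ne0$ and $\e_{n,i}/\delta_n\to t_i\in(0,\infty)$, then a subsequence has a profile, and this profile is a critical point of $\Phi$.

$(ii)$ Assume \eqref{grad} and $\e_{n,i}/\delta_n\to t_i\in(0,\infty)$, and let $c_*$ be a non-degenerate critical point of $\Phi$. Then there is a fully bubbling sequence with profile $c_*$, defined for $n$ large. Any two such sequences coincide for $n$ large.
\end{theorem}

The necessity of \eqref{grad} was discovered by Lin, Wei and Zhao \cite{LWZ1} and Lin, Wei and Zhang \cite{LWZ2}, whose $\partial_z^2$ conditions correspond to some of the equations $\nabla\Phi=0$. The main point here is $(ii)$, which needs no symmetry. Our last result shows that the profile is sometimes forced, but cannot be omitted in general.

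\begin{theorem}\label{th3}
$(i)$ Assume \eqref{grad} and $\e_{n,i}/\delta_n\to t_i\in(0,\infty)$. Let $\omega\in C^\infty(\om)$ be equal to $|x-q_j|^2$ near each $q_j$, and replace each $h_i$ by $h_ie^{-K\omega}$. If $K$ is large enough, then, up to finitely many terms, there is exactly one fully bubbling sequence with blow up points ${\bf q}$.

$(ii)$ Let $N=2$, $\Omega=B_1(0)$, $\e_{n,1}=\e_{n,2}$ and $h_1=h_2=e^{\kappa|x|^2}$, where $\frac{18}{11}<\kappa<2$. Let $m=1$ and $\rho^1=(8\pi,8\pi)$. Then $0$ is a non-degenerate maximum of $\mathcal H$, and there is a fully bubbling sequence of non-radial solutions which blows up at $0$. Hence local uniqueness fails.
\end{theorem}

The rotations of a solution in $(ii)$ also share its total masses, so local uniqueness fails for the mean field form of the system too. We do not treat sequences with residual mass. For non-harmonic $\log h_i$ we treat only fully bubbling sequences.

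\medskip
Both uniqueness proofs start from the idea of \cite{BJLY}. One normalizes the difference of two solutions with the same $\e_n$. Away from the blow up points it tends to a harmonic function with zero boundary values, so that the modes which change the scales of the bubbles need no further hypothesis. The other modes are removed by identities of Pohozaev type.

For Theorem \ref{th1} we normalize \emph{outside} the bubbles. We carry the estimate inside by the maximum principle for the associated holomorphic curve, so the bubbles never have to be described. The Pohozaev identities become the residue formula of Lemma \ref{le-poh}. Holomorphic curves for Toda systems are classical \cite{Do,LWY}. Complex analysis was applied to scalar bubbling in \cite{NS}, and the relation between flags, Wronskians and equilibria of charges is taken from \cite{MV}.

For Theorem \ref{th2} the Dirichlet condition removes the $N$ modes $\partial_{\alpha_i}U$, and the other $N(N+1)$ modes at each point lead to the Hessian of $\Phi$. The existence part follows the reduction scheme of \cite{DKM,EGP}.

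Section 2 recalls the entire solutions. Sections 3, 4 and 5 contain the proofs of the three theorems, and two estimates are proved in the Appendix.

\section{Preliminaries}
We usually drop the index $n$. Products and exponentials of vectors are taken componentwise, and $e_i$ are the coordinate vectors. Thus $v=A^{-1}u$ solves $-\Delta v=\e^2he^u$. We write $\mathcal G$ for the Green operator of $\Omega$. We fix $r>0$ so small that the discs $B_{4r}(q_j)\subset\Omega$ are disjoint and the local assumptions on $h$ hold there.

For a bubbling sequence, the mass outside any neighbourhood of the $q_j$ tends to zero. By the Brezis--Merle inequality \cite{BM}, $e^{u_n}$ is then bounded in $L^4_{\rm loc}(\om\setminus\{q_1,\dots,q_m\})$. Elliptic estimates give
\begin{equation}\label{outer}
v_n\to\sum_j\rho^jG(\cdot,q_j)\quad\mathrm{in}\quad C^1_{\rm loc}(\om\setminus\{q_1,\dots,q_m\}).
\end{equation}

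For $0\le k\le N$ let $P_k(y)=y^k+\sum_{l<k}c_{kl}y^l$ and $\lambda_k>0$, with $\lambda_N=1$. For $I\subset\{0,\dots,N\}$ put $P_I=(P_k)_{k\in I}$ and $\lambda_I=\prod_{k\in I}\lambda_k$, and set
\[
S_0=1,\qquad S_i=\sum_{|I|=i}\lambda_I|W(P_I)|^2,\quad 1\le i\le N+1.
\]

\begin{ThmB}[\cite{JW,LWY}]
The formula $e^{U_i}=\Delta\log S_i=4S_{i-1}S_{i+1}/S_i^2$ is a bijection from the parameters $(\lambda,c)$ onto the solutions of \eqref{entire}. The derivatives of $U$ with respect to the $N(N+2)$ real parameters form a basis of the bounded solutions of $-A^{-1}\Delta X=e^UX$ in $\R^2$.
\end{ThmB}

The polynomial $W(P_I)$ has degree $\sum_{k\in I}k-i(i-1)/2$, and its leading coefficient does not depend on $c$. The largest degree is $d_i=i(N+1-i)$, attained only for $I=\{N-i+1,\dots,N\}$. Let $\Pi_i$ be this Wronskian, $s_i(c)$ the sum of its roots and $\tilde s_i(c)$ the sum of their squares. By multilinearity,
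\begin{equation}\label{subm}
s_i(c)\ \mbox{ is a non-zero constant multiple of }\ c_{N-i+1,N-i}.
\end{equation}
As $|y|\to\infty$ we have
\begin{equation}\label{exp}
\begin{aligned}
\log S_i&=2d_i\log|y|+C_i-\re\Big(\frac{2s_i}{y}+\frac{\tilde s_i}{y^2}\Big)+\frac{C_i'}{|y|^2}+O(|y|^{-3}),\\
U_i&=\alpha_i-4\log|y|+O(|y|^{-1}),
\end{aligned}
\end{equation}
where $C_i,C_i',\alpha_i$ depend only on $\lambda$. The remainders are smooth functions of $1/y$ and of the parameters, so \eqref{exp} may be differentiated. Since $e^{\alpha_i}$ is a constant multiple of $\lambda_{N-i}/\lambda_{N-i+1}$, we use $\alpha$ in place of $\lambda$. Then $\partial_cU=O(|y|^{-1})$, and $X^i=\partial_{\alpha_i}U-e_i$ satisfies
\begin{equation}\label{Xi}
-A^{-1}\Delta X^i=e^U(X^i+e_i),\qquad |X^i|+|y||\nabla X^i|=O(|y|^{-1}).
\end{equation}
For fixed $\alpha$, Green's formula and \eqref{exp} give
\begin{equation}\label{mom}
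\int e^{U_i}=4\pi d_i,\quad\int y\,e^{U_i}=4\pi s_i,\quad\int y^2\big(e^{U_i(y;c)}-e^{U_i(y;0)}\big)=4\pi\tilde s_i,
\end{equation}
\begin{equation}\label{M}
M_i(c):=\int|y|^2\big(e^{U_i(y;c)}-e^{U_i(y;0)}\big)dy=4\lim_{L\to\infty}\int_{B_L}\log\frac{S_i(y;c)}{S_i(y;0)}\,dy.
\end{equation}
The circular means of the last integrand and of its $c$-derivatives are $O(|y|^{-3})$.

\section{Proof of Theorem \ref{th1}}
Fix $j$ and a point $z_0$ of the circle $\Gamma=\partial B_{2r}(q_j)$. To a solution $v$ we associate, on $B_{4r}(q_j)$, the functions
\[
\tau_i=\exp\big(-v_i-(A^{-1}\log h)_i\big),\qquad\tau_0=\tau_{N+1}=1.
\]
By \eqref{outer}, along a bubbling sequence they converge to the functions in \eqref{tau}, which we now call $\tau_i^\infty$. Put $T_0=1$ and $T_k=\prod_{i\le k}(\e_i^2/4)$.

\begin{lemma}\label{le-rep}
To each solution $v$ corresponds a holomorphic map $f[v]:B_{4r}(q_j)\to\C^{N+1}$ with Wronskian $1$, such that
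\begin{equation}\label{rep}
\tau_i=\sum_{|I|=i}\frac{\prod_{k\in I}T_k}{T_0\cdots T_{i-1}}\,\big|W(f[v]_I)\big|^2 .
\end{equation}
If $v_n,v_n'$ are bubbling sequences with the same data and the same $\e_n$, then $f[v_n]$ converges uniformly on $B_{2r}(q_j)$, and
\begin{equation}\label{lip}
\|f[v_n]-f[v_n']\|_{L^\infty(B_{2r}(q_j))}\le C\|v_n-v_n'\|_{L^\infty(\Gamma)}+C\|\nabla(v_n-v_n')\|_{L^\infty(\Gamma)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_i=T_i\tau_{i+1}/\tau_i$ and $b_i=\partial_z\log D_i$ for $0\le i\le N$. For $1\le i\le N$ let $w_i=D_i/D_{i-1}=\frac14\e_i^2h_ie^{u_i}$, and put $w_0=w_{N+1}=0$. Since $\log h$ is harmonic, the system reads $\partial_z\partial_{\bar z}\log\tau_i=w_i$. Hence
\[
\partial_{\bar z}b_i=w_{i+1}-w_i,\qquad\partial_zw_i=(b_i-b_{i-1})w_i.
\]
These are the compatibility conditions of the linear system
\begin{equation}\label{lax}
\partial_z\chi_i=b_i\chi_i+\chi_{i+1},\qquad\partial_{\bar z}\chi_i=-w_i\chi_{i-1},\qquad\chi_{-1}=\chi_{N+1}=0,
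\end{equation}
for the rows $\chi_0,\dots,\chi_N$ of a square matrix $\chi$. We solve it with $\chi(z_0)=\mathrm{diag}\big(\sqrt{\tau_{i+1}/\tau_i}\,\big)(z_0)$ and set $f[v]=\chi_0$.

This row is holomorphic, and $\chi_i$ is its $i$-th derivative plus a combination of lower derivatives. So the minors of the first $i$ rows of $\chi$ are the Wronskians $W(f[v]_I)$. Also $\det\chi=1$, because $\sum b_i=0$. By \eqref{lax},
\[
\partial_z\sum_i\frac{\chi_i^*\chi_i}{D_i}=\sum_i\frac{\chi_i^*\chi_{i+1}}{D_i}-\sum_{i\ge1}\frac{\chi_{i-1}^*\chi_i}{D_{i-1}}=0.
\]
Thus the Hermitian matrix $\chi^*\mathrm{diag}(D_i^{-1})\chi$ is constant, equal to $\mathrm{diag}(T_i^{-1})$. Equivalently $\chi\,\mathrm{diag}(T_i)\chi^*=\mathrm{diag}(D_i)$. The Cauchy--Binet formula for the leading principal minors gives \eqref{rep}.

Along $\Gamma$, \eqref{lax} is a linear ordinary differential equation. Its coefficients and initial value are smooth functions of $\e$, $v$ and $\nabla v$, also at $\e=0$. In view of \eqref{outer}, this gives the convergence and \eqref{lip} on $\Gamma$. The maximum principle extends both to the disc.
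\end{proof}

Let $f=\lim f[v_n]$ and $Y_i=W(f_0,\dots,f_{i-1})$. In \eqref{rep} the coefficient of $I=\{0,\dots,i-1\}$ is $1$, and all the others tend to zero. Hence $\tau_i^\infty=|Y_i|^2$, and the $b_i$ of \eqref{tau} are the logarithmic derivatives of $Y_{i+1}/Y_i$. By the Frobenius factorization of a linear differential operator, $f$ has the properties announced in the introduction.

The next lemma contains the Pohozaev identities that we need.

\begin{lemma}\label{le-poh}
Let $\eta$ be a variation at $q_j$. Then
\begin{itemize}
\item[$(i)$] $\eta-\zeta$ is holomorphic at $q_j$ for some $\zeta\in\mathcal Z_j$;
\item[$(ii)$] $\Res_{q_j}(\zeta\cdot A\eta')=0$ for every $\zeta\in\mathcal Z_j$.
\end{itemize}
\end{lemma}

We postpone its proof and first deduce local uniqueness.

\medskip
\noindent{\em Proof of the first assertion of Theorem \ref{th1}.}
Suppose that $v_n\ne v_n'$ along a subsequence. Let $\Omega_s=\Omega\setminus\bigcup_j\overline{B_s(q_j)}$ and
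\[
\Lambda_n=\|v_n-v_n'\|_{L^\infty(\Omega_r)},\qquad\xi_n=\frac{v_n-v_n'}{\Lambda_n}.
\]
Here $\Lambda_n>0$ by \eqref{rep} and \eqref{lip}. Since the two solutions have the same $\e_n$, \eqref{outer} gives $|\Delta\xi_n|\le C|\e_n|^2$ in $\Omega_r$. Therefore a subsequence converges in $C^1(\overline{\Omega_{3r/2}})$ to a harmonic map $\xi$ which vanishes on $\partial\Omega$.

By \eqref{lip}, $(f[v_n]-f[v_n'])/\Lambda_n$ is bounded on $B_{2r}(q_j)$. We may assume that it converges locally uniformly to a holomorphic $\dot f$. Both maps have Wronskian $1$, so $\dot Y_{N+1}=0$ and $\dot f$ defines a variation $\eta$.

The coefficients in \eqref{rep} are the same for the two solutions. Hence the difference of their functions $\tau_i$, divided by $\Lambda_n$, tends to $2\re(\overline{Y_i}\dot Y_i)$. It follows that
\[
\xi_n\to-2\re\eta\quad\mathrm{in}\quad C^0_{\rm loc}(B_{2r}(q_j)\setminus\{q_j\}).
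\]
Thus $\xi$ extends harmonically to $\Omega\setminus\{q_1,\dots,q_m\}$, and $\xi_n\to\xi$ uniformly on $\Omega_r$. In particular $\xi\neq0$. By Lemma \ref{le-poh}, $\xi$ satisfies (a) and (b), which contradicts non-degeneracy.\hfill$\square$

\medskip
\noindent{\em Proof of Lemma \ref{le-poh}.}
Let $\Psi=(f_k^{(i)})_{0\le i,k\le N}$, let $\dot\Psi$ be the same matrix for $\dot f$, and put $X=\Psi^{-1}\dot\Psi$. Then $X$ is holomorphic and $\tr X=0$. The space $\mathcal Z_j$ corresponds to constant matrices $X$.

$(i)$ Let $\zeta\in\mathcal Z_j$ correspond to $X(q_j)$, and put $g=\dot f-fX(q_j)=O(|z-q_j|^{N+1})$. Since $\det\Psi=1$, non-zero elements of the span of $f_0,\dots,f_{i-1}$ vanish at $q_j$ to order at most $N$. If $n_1<\dots<n_i$ are the orders which occur, then $Y_i$ vanishes to order $\sum n_k-i(i-1)/2$. So this order is unchanged when $f$ is replaced by $f+sg$. Differentiating at $s=0$, we see that $\eta-\zeta$ has no pole.

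$(ii)$ We have $\Psi'=\mathcal C\Psi$, where $\mathcal C$ is a companion matrix with zero trace. Its variation $\dot{\mathcal C}$ is supported on the last row and has zero trace, so it is strictly lower triangular. Moreover $X'=\Psi^{-1}\dot{\mathcal C}\Psi$.

Write $\Psi=\mathcal L\,\mathcal U$ with meromorphic factors, where $\mathcal U$ is unipotent upper triangular and $\mathcal L$ is lower triangular with diagonal entries $Y_{i+1}/Y_i$, $Y_0=1$. Then $B=\mathcal U'\mathcal U^{-1}$ is the strictly upper part of $\mathcal L^{-1}\mathcal C\mathcal L$. Hence $B$ is supported on the first superdiagonal. The matrix
\[
P=\mathcal UX\mathcal U^{-1}=\mathcal L^{-1}\dot{\mathcal L}+\dot{\mathcal U}\mathcal U^{-1}
\]
has diagonal entries $\eta_{i+1}-\eta_i$, where $\eta_0=\eta_{N+1}=0$, and it satisfies $P'=[B,P]+\mathcal L^{-1}\dot{\mathcal C}\mathcal L$. The corresponding matrix $Q$ for $\zeta\in\mathcal Z_j$ satisfies $Q'=[B,Q]$.

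Denote the strictly upper, diagonal and strictly lower parts by $+,0,-$. Then
\[
P_+'=[B,P_0+P_+],\qquad(Q_0+Q_-)'=[B,Q_-].
\]
Consequently
\[
\begin{aligned}
\big(\tr P_+Q_-\big)'&=\tr\big([B,P_0+P_+]Q_-\big)+\tr\big(P_+[B,Q_-]\big)\\
&=-\tr\big(P_0[B,Q_-]\big)=-\tr(P_0Q_0')=-\eta\cdot A\zeta'.
\end{aligned}
\]
So $\zeta\cdot A\eta'=(\zeta\cdot A\eta+\tr P_+Q_-)'$ is the derivative of a meromorphic function, and it has no residue.\hfill$\square$

\medskip
\noindent{\em Proof of Theorem \ref{th1}-$(i)$.}
Let $\rho^j=4\pi e_i$. Then $Y_i$ has a simple zero at $q_j$, and the other $Y_k$ do not vanish there. The choice $\dot f=f'$ gives the variation $(Y_k'/Y_k)_k$. By Lemma \ref{le-poh}-$(i)$, the principal parts of $\mathcal Z_j$ are exactly the multiples of $e_i/(z-q_j)$. So (a) means that
\[
\xi=\sum_l\rho^l\,\big(\sigma_l\cdot\nabla_{x'}G(\cdot,q_l)\big),\qquad\sigma_l\in\R^2.
\]
The map $\sigma_j\cdot\nabla\log\tau^\infty$ is the real part of a variation. By Lemma \ref{le-poh}-$(ii)$, we may replace $\xi$ in (b) by
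\[
\xi-\sigma_j\cdot\nabla\log\tau^\infty=\sum_l\rho^l(\sigma_l\cdot\nabla_{x'}+\sigma_j\cdot\nabla_x)G_{jl}(\cdot,q_l)+\sigma_j\cdot\nabla A^{-1}\log h=:\tilde\xi .
\]
This map is regular at $q_j$, so (b) says that $\nabla(\rho^j\cdot A\tilde\xi)(q_j)=0$. By \eqref{ham}, this is the $j$-th component of $D^2\mathcal H({\bf q})\sigma=0$.\hfill$\square$

\medskip
\noindent{\em Proof of Theorem \ref{th1}-$(ii)$.}
Let $q_1=0$. The rotation preserves the span of $f_0,\dots,f_i$ for each $i$. The full span is identified with the $N$-jets at $0$, on which the rotation has distinct eigenvalues. So we may assume that $f_k=z^{n_k}g_k(z^\ell)$, where $g_k(0)\ne0$ and $(n_k)$ is a permutation of $0,\dots,N$.

Up to constants, $\mathcal Z_1$ is spanned by the variations in which $\dot f_k=f_l$ for one pair $k\neq l$ and the other components of $\dot f$ vanish. Such a variation is $z^{n_l-n_k}$ times a holomorphic function of $z^\ell$.

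Let $\xi$ satisfy (a) and (b), and let $p$ be the principal part of the variation in (a). Then $p$ has order at most $N$. Since $\ell>2N$, there is $\zeta\in\mathcal Z_1$ with $\zeta=p+O(|z|^{N+1})$. Put $P=\re p$ and $H=\xi-P$, so that $H$ is harmonic in $\Omega$. Condition (b) for this $\zeta$ gives $\Res_0(p\cdot A\partial_zH)=0$. On the other hand $H=-P$ on $\partial\Omega$, and Green's formula gives
\[
\begin{aligned}
4\pi\re\Res_0(p\cdot A\partial_zH)&=\int_{\partial\Omega}(P\cdot A\partial_\nu H-H\cdot A\partial_\nu P)\\
&=-\int_\Omega\nabla H\cdot A\nabla H-\int_{\R^2\setminus\Omega}\nabla P\cdot A\nabla P .
\end{aligned}
\]
Since $A$ is positive definite, $P=0$ and $H=0$.\hfill$\square$

\medskip
\noindent{\bf Remark 3.1.} \emph{In the unit disc with $h_i\equiv1$, every non-trivial permutation occurs. Insert $f_k=\gamma_kz^{n_k}$ in \eqref{rep} and solve $\tau_i=1$ on $|z|=1$, $1\le i\le N+1$, for the $|\gamma_k|$, by the implicit function theorem at $\e=0$. These radial solutions are therefore the only ones which bubble at the origin alone.}

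\section{Proof of Theorem \ref{th2}}
Let $\delta\to0$, $\e_i/\delta\to t_i$ and ${\bf p}=(p_1,\dots,p_m)\to{\bf q}$. For $\alpha=(\alpha^j)$ and $c=(c^j)$ in compact sets we put
\[
\mu^j(x)=\delta^{-2}e^{U((x-p_j)/\delta;\,\alpha^j,c^j)},\qquad\mu=\sum_j\mu^j,
\]
\[
F^{\bf p}_{ij}=\log h_i+8\pi\sum_lG_{jl}(\cdot,p_l),\qquad J_{ij}=4\pi\sum_{k,l}a_{ik}\,s_k(c^l)\cdot\nabla_{x'}G_{jl}(\cdot,p_l).
\]
Here $s_k$ is regarded as a vector of $\R^2$. Let $g=(g_{ij})$ with $g_{ij}=\nabla F^{\bf p}_{ij}(p_j)$. Unless otherwise stated, $\alpha$ is the following function of $c$:
\begin{equation}\label{ac}
\alpha_i^j(c)=2\log(\e_i/\delta)+F^{\bf p}_{ij}(p_j)+\delta J_{ij}(p_j).
\end{equation}
The approximate solution and its error are
\[
u_c=A\mathcal G\mu,\qquad E=\e^2he^{u_c}-\mu.
\]
The indices $a,b$ run over the real coordinates of $c$. Let $Z_a=\partial_au_c$. If $a$ is a coordinate of $c^j$, let $K_a=\mu^j\,(\partial_aU)((x-p_j)/\delta)$, where this last derivative is taken at fixed $\alpha$. We use the weight and the norm
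\[
\varrho(x)=1+\min_j|x-p_j|/\delta,\qquad\|\psi\|_*=\sup_\Omega\delta^2\varrho^{9/4}|\psi|.
\]
Note that $\|\psi\|_{L^1}\le C\|\psi\|_*$ and $\|\mathcal G\psi\|_\infty\le C|\log\delta|\,\|\psi\|_*$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{le-app}
$(i)$ We have
\[
\|\mu\|_*+\|K_a\|_*\le C,\qquad\|E\|_*\le C(\delta|g|+\delta^{7/4}),\qquad|Z_a|\le C/\varrho,
\]
and the same bounds hold for the $c$-derivatives up to order two. The matrix $(\int_\Omega K_a\cdot Z_b)$ has a uniformly bounded inverse.

$(ii)$ $\int_\Omega E\cdot Z_b=4\pi\delta\sum_{i,j}g_{ij}\cdot\partial_bs_i(c^j)+O(\delta^2)$.

$(iii)$ If ${\bf p}={\bf q}$ and \eqref{grad} holds, then $\delta^{-2}\int_\Omega E\cdot Z_b\to\partial_b\Phi$ in $C^1_{\rm loc}$.
\end{lemma}

\begin{lemma}\label{le-close}
For a fully bubbling sequence, the ratios $\e_i/\delta_j$ stay in a compact subset of $(0,\infty)$. Suppose that $\delta_j=\delta$ for all $j$, that $\e_i/\delta\to t_i$, and that the limits in Definition 1.3 have parameters $(\alpha_*,c_*)$. Then there are $c_n\to c_*$ such that $\alpha(c_n)\to\alpha_*$ and $\phi=u_n-u_{c_n}$ satisfies
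\[
\int_\Omega\phi\cdot K_a=0\ \mbox{ for all }a,\qquad\|\phi\|_\infty\le C|\log\delta|(\delta|g|+\delta^{7/4}).
\]
\end{lemma}

Let $L\phi=-A^{-1}\Delta\phi-\mu\phi$. In the following estimate no orthogonality to the modes $\partial_{\alpha_i}U$ is required. This is where the Dirichlet condition is used.

\begin{lemma}\label{le-lin}
If $\delta$ is small, $\phi\in H^2\cap H^1_0(\Omega)$ and $L\phi=\psi+\sum_a\gamma_aK_a$ with constants $\gamma_a$, then
\[
\|\phi\|_\infty\le C\Big(|\log\delta|\,\|\psi\|_*+\sum_a\Big|\int_\Omega\phi\cdot K_a\Big|\Big).
\]
\end{lemma}

We first derive the theorem from these lemmas, and then prove Lemma \ref{le-lin}.

\medskip
\noindent{\em Proof of Theorem \ref{th2}.}
Consider, for $\phi$ vanishing on $\partial\Omega$, the equation
\begin{equation}\label{eqphi}
L\phi=E+E\phi+(\mu+E)(e^\phi-1-\phi)+\sum_a\gamma_aK_a .
\end{equation}
With $\gamma=0$ it says that $u_c+\phi$ solves \eqref{toda}. We multiply it by $Z_b$, which vanishes on $\partial\Omega$ and satisfies $LZ_b=EZ_b-\partial_bE$. This gives the identity of Pohozaev type
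\begin{equation}\label{poh}
\int_\Omega E\cdot Z_b+\int_\Omega\phi\cdot\partial_bE+\int_\Omega(\mu+E)(e^\phi-1-\phi)\cdot Z_b=-\sum_a\gamma_a\int_\Omega K_a\cdot Z_b.
\end{equation}

\emph{Part $(i)$.} By Lemma \ref{le-close}, all the $\e_i$ and $\delta_j$ are comparable. The family of entire solutions is invariant under dilations and translations, so along a subsequence we may take $\delta_j=\delta$. From \eqref{poh} with $\gamma=0$, Lemma \ref{le-app}-$(ii)$, Lemma \ref{le-close} and \eqref{subm}, we obtain
\[
\delta|g|\le C\delta^2+C|\log\delta|^2(\delta^2|g|^2+\delta^{7/2}).
\]
Since $g$ is bounded, $|g|\le C\delta$. This proves \eqref{grad}.

Next, $\nabla_{x_j}\mathcal H({\bf p})=\sum_i\rho_i^jg_{ij}=O(\delta)$. If $D^2\mathcal H({\bf q})$ is invertible, then $|{\bf p}-{\bf q}|\le C\delta$. Along a further subsequence we may therefore take ${\bf p}={\bf q}$, so that $g=0$. We apply Lemma \ref{le-close} again. It shows that $\alpha_*$ is given by \eqref{alpha} and that $\|\phi\|_\infty\le\delta^{3/2}$. Dividing \eqref{poh} by $\delta^2$ and using Lemma \ref{le-app}-$(iii)$, we get $\nabla\Phi(c_*)=0$.

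\emph{Uniqueness in $(ii)$.} Suppose that two sequences $u,u'$ with profile $c_*$ differ along a subsequence. By Lemma \ref{le-close},
\[
u=u_c+\phi,\qquad u'=u_{c'}+\phi',\qquad c,c'\to c_*,\qquad\|\phi\|_\infty+\|\phi'\|_\infty\le\delta^{3/2}.
\]
We subtract the two equations \eqref{eqphi} and the two sets of orthogonality conditions. With $L$ and $K_a$ taken at $c$, Lemma \ref{le-app}-$(i)$ gives
\[
\|L(\phi-\phi')\|_*+\sum_a\Big|\int_\Omega(\phi-\phi')\cdot K_a\Big|\le C\delta^{3/2}\big(|c-c'|+\|\phi-\phi'\|_\infty\big).
\]
By Lemma \ref{le-lin}, $\|\phi-\phi'\|_\infty\le\delta|c-c'|$. In particular $c\ne c'$, and we may assume that $(c-c')/|c-c'|$ tends to a unit vector $\sigma$. So, after scaling, the normalized difference $(u-u')/|c-c'|$ tends to the derivative of $U$ in the direction $\sigma$.

We now subtract the two identities \eqref{poh}. The second and third integrals contribute $O(\delta^{5/2}|c-c'|)$. Dividing by $\delta^2|c-c'|$ and using Lemma \ref{le-app}-$(iii)$, we find $D^2\Phi(c_*)\sigma=0$, a contradiction.

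\emph{Existence in $(ii)$.} Take ${\bf p}={\bf q}$ and $c$ in a compact set. The problem
\[
L\phi=\psi+\sum_a\gamma_aK_a,\qquad\phi\in H_0^1(\Omega),\qquad\int_\Omega\phi\cdot K_a=0\ \mbox{ for all }a,
\]
is Fredholm of index zero. By Lemma \ref{le-lin} it is uniquely solvable, with $\|\phi\|_\infty\le C|\log\delta|\,\|\psi\|_*$. The contraction principle in the ball $\|\phi\|_\infty\le\delta^{3/2}$ then gives a solution $(\phi,\gamma)$ of \eqref{eqphi} which is continuous in $c$. By \eqref{poh},
\begin{equation}\label{red}
\sum_a\gamma_a(c)\int_\Omega K_a\cdot Z_b=-\delta^2\big(\partial_b\Phi(c)+o(1)\big)
\end{equation}
uniformly in $c$. The map $\nabla\Phi$ has degree $\pm1$ on small balls centred at $c_*$. Hence $\gamma(c_n)=0$ for some $c_n\to c_*$. By Lemma \ref{le-app}-$(i)$ and \eqref{theta} below, the corresponding solutions are fully bubbling with profile $c_*$.\hfill$\square$

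\medskip
\noindent{\em Proof of Lemma \ref{le-lin}.}
If the lemma is false, there is a sequence with $\|\phi\|_\infty=1$, $|\log\delta|\,\|\psi\|_*\to0$, $\int\phi\cdot K_a\to0$ and convergent parameters. Since $\|LZ_b\|_*\le C\delta$, testing with $Z_b$ gives $|\gamma|\le C(\|\psi\|_*+\delta)$. So we may include $\sum\gamma_aK_a$ in $\psi$.

Away from the points $q_j$, $\phi$ tends to a bounded harmonic function which vanishes on $\partial\Omega$, hence to zero. By Theorem 2A, along a subsequence $\phi(p_j+\delta y)$ tends locally uniformly to a combination $\phi^j$ of the $\partial_{\alpha_i}U$ and the $\partial_aU$.

Let $w=\mu\phi+\psi=-A^{-1}\Delta\phi$, so that $\|w\|_*\le C$. We apply Green's identity on $B_r(p_j)$ to $\phi$ and $X^i((x-p_j)/\delta)$. By \eqref{Xi} the boundary terms are $O(\delta)$, and the terms $\mu^j\phi\cdot X^i$ cancel. What remains gives
\[
\int_{B_r(p_j)}w_i=O(\delta+\|\psi\|_*)=o(1/|\log\delta|).
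\]
Now let $x=p_j+\delta y$ with $1\le|y|\le r/\delta$. In the formula $\phi=A\mathcal Gw$ we subtract $G(x,p_l)$ from the kernel on each $B_r(p_l)$, at the cost of $o(1)$. The regular parts of the kernel and the region outside the discs contribute $O(\delta^{1/4})$. Therefore
\begin{equation}\label{neck}
|\phi(x)|\le o(1)+C\int_{\R^2}\Big|\log\Big|1-\frac{y'}{y}\Big|\Big|\,\frac{dy'}{|y'|^{9/4}}=o(1)+C|y|^{-1/4}.
\end{equation}
So $\phi^j$ vanishes at infinity. As $\partial_{\alpha_i}U\to e_i$ there, $\phi^j$ is a combination of the $\partial_aU$ alone. The limit conditions $\int e^U\phi^j\cdot\partial_aU=0$ force $\phi^j=0$. Together with \eqref{neck} this gives $\|\phi\|_\infty\to0$, a contradiction.\hfill$\square$

\section{Proof of Theorem \ref{th3}}
For $s\in\C$ define $s\circ c$ by $(s\circ c)_{kl}=s^{k-l}c_{kl}$, so that $P_k(sy;s\circ c)=s^kP_k(y;c)$. By \eqref{mom} and \eqref{M},
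\begin{equation}\label{split}
\Phi(c)=\frac14\sum_{i,j}\Delta\log h_i(q_j)\,M_i(c^j)+Q(c),\qquad Q(s\circ c)=s^2Q(c)\ \mbox{ for }s>0,
\end{equation}
where $Q$ is a real polynomial and $M_i(c^j)$ is computed with $\alpha^j$.

\begin{lemma}\label{le-M}
Fix $\alpha\in\R^N$.
\begin{itemize}
\item[$(i)$] For $s>0$, $M_i(s\circ c)$ is a non-decreasing convex function of $\log s$.
\item[$(ii)$] $\sum_iM_i$ has a non-degenerate minimum at $c=0$.
\item[$(iii)$] As $s\to+\infty$, $s^{-2}M_i(s\circ c)\to4\pi\sum_{\Pi_i(y)=0}|y|^2$ locally uniformly in $c$, the roots being counted with multiplicity. The sum over $i$ of these limits is positive for $c\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $W(P_I)$ is holomorphic in $c$. So $\log S_i$ is plurisubharmonic in $c$, and by \eqref{M} so is $M_i$. A rotation of $y$ shows that $M_i(s\circ c)=M_i(c)$ for $|s|=1$. Thus $s\mapsto M_i(s\circ c)$ is radial and subharmonic, which gives $(i)$.

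All the weights $k-l$ are positive. By the same invariance, the Taylor polynomial of order two of $M_i$ at $0$ is therefore its Levi form, which is non-negative. Put ${\bf f}=(\sqrt{\lambda_k}\,y^k)_k$ and $\dot{\bf f}=(\sqrt{\lambda_k}\sum_{l<k}\dot c_{kl}y^l)_k$. The Levi form of $M_1$ in the direction $\dot c$ is
\begin{equation}\label{levi}
4\int_{\R^2}\frac{|{\bf f}|^2|\dot{\bf f}|^2-|\langle{\bf f},\dot{\bf f}\rangle|^2}{|{\bf f}|^4}\,dy .
\end{equation}
Since ${\bf f}_0\ne0$ and $\dot{\bf f}_0=0$, it is positive for $\dot c\ne0$. This proves $(ii)$.

For $(iii)$ we replace $y$ by $sy$ in \eqref{M}. The function $s^{-2d_i}S_i(sy;s\circ c)$ tends to a constant multiple of $|\Pi_i(y)|^2$. The logarithms are subharmonic, so they converge in $L^1_{\rm loc}$. The bound $O(|y|^{-3})$ for the circular means is uniform for $s\ge1$. Since $\int_{B_L}\log|1-y_0/y|^2dy=\pi|y_0|^2$ for $L>|y_0|$, the limit follows. Finally, if every $\Pi_i$ is a monomial, then $P_N=y^N$, next $P_{N-1}=y^{N-1}$, and so on. Hence $c=0$.
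\end{proof}

\noindent{\em Proof of Theorem \ref{th3}-$(i)$.}
The change of $h$ preserves \eqref{grad} and the $\alpha^j$. It subtracts a positive multiple of $K\,\mathrm{Id}$ from $D^2\mathcal H({\bf q})$, which is then invertible for $K$ large. It replaces $\Phi$ by $\Phi_K=\Phi-KM$, where $M(c)=\sum_{i,j}M_i(c^j)$.

Let $\mathcal D$ be the derivative along $s\circ c$ with respect to $\log s$. By Lemma \ref{le-M}-$(i)$,$(ii)$, we have $\mathcal DM_i\ge0$, and $\mathcal DM>0$ away from $0$. By convexity and Lemma \ref{le-M}-$(iii)$, there are $s_0,C_0>0$ such that
\[
\mathcal DM(s\circ c)\ge\frac{M(s\circ c)-M(\frac s2\circ c)}{\log2}\ge C_0s^2\qquad\mbox{for }|c|=1,\ s\ge s_0 .
\]
By \eqref{split}, $-\mathcal D\Phi_K\ge(K-C)\mathcal DM-2Q$. Hence all critical points of $\Phi_K$ tend to $0$ as $K\to\infty$. Near $0$ we have $-\Phi_K/K\to M$ in $C^2$. So for $K$ large $\Phi_K$ has exactly one critical point, and it is non-degenerate.

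Theorem \ref{th2}-$(ii)$ gives existence. If two fully bubbling sequences differed for infinitely many $n$, then by Theorem \ref{th2}-$(i)$ both would have this profile along a subsequence of those $n$. This contradicts Theorem \ref{th2}-$(ii)$.\hfill$\square$

\medskip
\noindent{\em Proof of Theorem \ref{th3}-$(ii)$.}
Here $R(x,x')=\frac1{2\pi}\log|1-x\overline{x'}|$ and $F_{i1}=\kappa|x|^2$. Thus
\[
\mathcal H(x)=16\pi\big(\kappa|x|^2+2\log(1-|x|^2)\big),
\]
which has a non-degenerate maximum at $0$ because $\kappa<2$. We take $\delta=\e_1/\sqrt8$. Then $\alpha_1=\alpha_2=\log8$, both in \eqref{alpha} and in \eqref{ac}, and $\lambda=(1,2,1)$.

The problem is invariant under the finite group generated by
\[
(u_1,u_2)(x)\mapsto(u_1,u_2)(\bar x),\qquad(u_1,u_2)(x)\mapsto(u_2,u_1)(-x).
\]
This group acts on the entire solutions with the given $\alpha$. We have $\Pi_1=P_2$ and $\Pi_2=y^2+2c_{10}y+c_{10}c_{21}-c_{20}$. A fixed point has real $c$ and satisfies $\Pi_2(y)=\Pi_1(-y)$. Therefore
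\[
P_1=y+s,\qquad P_2=y^2-2sy-s^2,\qquad s\in\R .
\]
Conversely these solutions are fixed, since $S_2(y)=2S_1(-y)$. Call the corresponding parameter $c(s)$, and note that $c(s)=s\circ c(1)$.

Along this curve $M_1=M_2$ and $\beta_1=-\beta_2=8\pi s$. Also $\nabla_x\nabla_{x'}R(0,0)=-\frac1{2\pi}\mathrm{Id}$. Hence
\[
\varphi(s):=\Phi(c(s))=2\kappa M_1(c(s))-96\pi s^2 .
\]
We use \eqref{levi} with ${\bf f}=(1,\sqrt2y,y^2)$ and $\dot{\bf f}=(0,\sqrt2,-2y)$. It gives
\[
\lim_{s\to0}\frac{M_1(c(s))}{s^2}=4\pi\int_0^\infty\Big(\frac{2+4t}{(1+t)^2}-\frac{4t(1-t)^2}{(1+t)^4}\Big)dt=\frac{88\pi}3 .
\]
The roots of $y^2-2y-1$ are $1\pm\sqrt2$. So Lemma \ref{le-M}-$(iii)$ gives $M_1(c(s))/s^2\to24\pi$ as $s\to+\infty$. It follows that
\[
\lim_{s\to0}\frac{\varphi(s)}{s^2}=\frac{16\pi}3(11\kappa-18)>0,\qquad\lim_{s\to+\infty}\frac{\varphi(s)}{s^2}=48\pi(\kappa-2)<0 .
\]
Hence there are $0<s'<s''$ with $\varphi'(s')>0>\varphi'(s'')$.

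We repeat the existence proof of section 4 among invariant functions, with $c=c(s)$. For an invariant $\phi$, the linear form on the tangent space at $c(s)$ with components $\int\phi\cdot K_a$ is invariant. So it vanishes as soon as it vanishes on the fixed vectors, which are the multiples of $c'(s)$. Thus Lemma \ref{le-lin} applies with a single constraint and a single multiplier $\gamma(s)$.

By \eqref{red}, $\gamma(s)$ has opposite signs at $s'$ and $s''$ for $n$ large. So it vanishes at some $s_n\in[s',s'']$. The function $\varphi$ is real analytic, so we may choose $[s',s'']$ to contain only one zero $s_*$ of $\varphi'$, and then $s_n\to s_*>0$. The resulting sequence is fully bubbling, and its limit has $\beta_1=8\pi s_*\ne0$. Hence the solutions are not radial for $n$ large, and their rotations give different sequences with the same data.\hfill$\square$

\section{Appendix}
\noindent{\em Proof of Lemma \ref{le-app}.}
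For the moment let $\alpha$ be independent of $c$. By \eqref{exp}, we can add a constant to $-\log S_i((x-p_j)/\delta)$ and obtain a function $w_i^j$ such that $-\Delta w_i^j=\mu_i^j$ and, away from $p_j$,
\[
w_i^j=-2d_i\log|x-p_j|+2\delta\re\frac{s_i(c^j)}{x-p_j}+O(\delta^2).
\]
Subtracting the harmonic extension of its boundary values, we get
\[
\mathcal G\mu_i^j=w_i^j+4\pi d_iR(\cdot,p_j)+4\pi\delta\,s_i(c^j)\cdot\nabla_{x'}R(\cdot,p_j)+O(\delta^2).
\]
Put $y=(x-p_j)/\delta$. Since $\sum_ka_{ik}d_k=2$, we have $(Aw^j)_i=U_i(y)-\alpha_i^j-4\log\delta$. Hence on $B_r(p_j)$,
\begin{equation}\label{theta}
\e_i^2h_ie^{(A\mathcal G\mu)_i}=\mu_i^je^{\theta_i^j},\qquad\theta_i^j=2\log\frac{\e_i}\delta-\alpha_i^j+F^{\bf p}_{ij}+\delta J_{ij}+O(\delta^2).
\end{equation}
Outside these discs, $(A\mathcal G\mu)_i=8\pi\sum_jG(\cdot,p_j)+O(\delta)$. All the remainders keep their size when differentiated in $x$, $\alpha$ or $c$. Thus every estimate below also holds for the $c$-derivatives.

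Now impose \eqref{ac}. Then $\theta^j(p_j)=O(\delta^2)$ and $\partial_b\alpha=O(\delta)$. On $B_r(p_j)$ we have
\[
E=\mu^j(e^{\theta^j}-1)+O(\delta^2),\qquad Z_b=\partial_bU(y;\alpha^j,c^j)+O(\delta),
\]
\[
e^{\theta_i^j}-1=\delta g_{ij}\cdot y+O(\delta^2\varrho^2).
\]
Outside the discs, $E=O(\delta^2)$ and $Z_b=O(\delta)$. Since $\mu\le C\delta^{-2}\varrho^{-4}$ and $\varrho\le C/\delta$, the bounds in $(i)$ follow. The matrix in $(i)$ differs by $o(1)$ from the block diagonal Gram matrix $(\int e^U\partial_aU\cdot\partial_bU)$, which is positive definite. Integrating and using \eqref{mom}, we obtain $(ii)$.

If ${\bf p}={\bf q}$ and $g=0$, we have more precisely
\[
e^{\theta_i^j}-1=\theta_i^j(q_j)+\delta^2\Big(\nabla J_{ij}(q_j)\cdot y+\frac12D^2F_{ij}(q_j)[y,y]\Big)+O(\delta^3\varrho^3).
\]
The constant term contributes $O(\delta^3)$ to $\int E\cdot Z_b$, because $\int_{\R^2}\partial_be^{U_i}=0$. Thus
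\[
\int_\Omega E\cdot Z_b=\delta^2\sum_{i,j}\int_{\R^2}\Big(\nabla J_{ij}(q_j)\cdot y+\frac12D^2F_{ij}(q_j)[y,y]\Big)\partial_be^{U_i(y;\alpha^j,c^j)}dy+O(\delta^3|\log\delta|).
\]
The functions \eqref{ac} tend to the constants \eqref{alpha}, together with their derivatives. By \eqref{mom} and the symmetry of $A$, $G$ and $R$, the sum tends to $\partial_b\Phi$ in $C^1_{\rm loc}$. This proves $(iii)$.\hfill$\square$

\medskip
\noindent{\em Proof of Lemma \ref{le-close}.}
The first two steps adapt the comparison with an entire solution used in \cite{CL,LWZ2}. In these steps we fix $j$, write $\delta=\delta_j$, let $V$ be given by \eqref{scaled}, and let $U$ be its limit.

\emph{Step 1: decay.} Put
\[
\mathcal N\psi(y)=\frac1{2\pi}\int_{|y'|<r/\delta}\log\frac{|y'|}{|y-y'|}\,\psi(y')\,dy'.
\]
Green's representation and \eqref{outer} give
\begin{equation}\label{pot}
V(y)-V(0)=A\,\mathcal N(e^V)(y)+O(\delta|y|),\qquad|y|\le r/\delta.
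\end{equation}
The same formula holds for entire solutions with bounded parameters.

Let $\vartheta>0$. The local masses tend to those of $U$. So there is $L\geq1$ such that $e^V$ has mass at most $\vartheta$ in $|y'|>L$ for $n$ large. If $|y'|\ge1$ and $|y-y'|\ge1$, the logarithm in $\mathcal N$ is at most $\log(1+|y|)$ in absolute value. Where $|y-y'|<1$ we use that $e^V$ is bounded. We obtain
\[
\Big|\mathcal N(e^{V_i})(y)+2d_i\log(1+|y|)\Big|\le C\vartheta\log(1+|y|)+C_\vartheta .
\]
For $\vartheta$ small, \eqref{pot} yields $e^V\le C(1+|y|)^{-3}$.

\emph{Step 2: rate.} Let $\mathcal X$ be the space of bounded solutions of $-A^{-1}\Delta X=e^UX$. Its elements are real analytic. By Theorem 2A and the implicit function theorem, there are entire solutions $U_n\to U$ such that $w=V-U_n$ is orthogonal to $\mathcal X$ in $L^2(B_1)$. We claim that
\begin{equation}\label{rate}
\Lambda:=\max_{|y|\le r/\delta}\frac{|w(y)|}{(1+|y|)^{1/2}}\le C\delta^{1/2}.
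\end{equation}
By Step 1, $|e^V-e^{U_n}|\le C\Lambda(1+|y|)^{-5/2}$. Then \eqref{pot} gives
\[
|w(y)|\le C\Lambda\log(2+|y|)+C\delta^{1/2}|y|^{1/2}.
\]
Suppose that $\Lambda/\delta^{1/2}\to\infty$ along a subsequence. Then the maximum in \eqref{rate} is attained in a fixed bounded set. By \eqref{pot}, a subsequence of $w/\Lambda$ converges locally uniformly to some $X\neq0$ with
\[
X(y)-X(0)=\frac A{2\pi}\int_{\R^2}\log\frac{|y'|}{|y-y'|}\,e^UX\,dy'.
\]
So $X$ solves the linearized system and grows at most logarithmically. Green's identity with the functions $X^i$ of \eqref{Xi} gives $\int e^{U_i}X_i=0$ for all $i$. Hence $X$ is bounded, that is, $X\in\mathcal X$. This contradicts the orthogonality and proves \eqref{rate}.

On $|y|=r/\delta$, \eqref{rate} gives $V_i=4\log\delta+O(1)$, while \eqref{outer} gives $V_i=\log(\delta^2\e_i^2)+O(1)$. So $\e_i$ and $\delta_j$ are comparable.

\emph{Step 3: conclusion.} Suppose now that $\delta_j=\delta$ for all $j$. Form $\mu$ with the parameters $(\tilde\alpha,\tilde c)$ of the solutions $U_n$ of Step 2. By \eqref{rate} and \eqref{outer}, $\|\e^2he^u-\mu\|_*\le C\delta^{1/2}$. Hence
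\[
\|u-A\mathcal G\mu\|_\infty\le C\delta^{1/2}|\log\delta|.
\]
Evaluating \eqref{theta} at $p_j$ and using $w(0)=O(\delta^{1/2})$, we find $|\tilde\alpha-\alpha(\tilde c)|\le C\delta^{1/2}|\log\delta|$. Therefore $\|u-u_{\tilde c}\|_\infty\le C\delta^{1/3}$.

The map $c\mapsto\big(\int_\Omega(u-u_c)\cdot K_a\big)_a$ is $O(\delta^{1/3})$ at $\tilde c$. By Lemma \ref{le-app}-$(i)$, its differential there has a bounded inverse, and its second derivatives are bounded. So it vanishes at some $c_n=\tilde c+O(\delta^{1/3})$. The function $\phi=u-u_{c_n}$ is $O(\delta^{1/3})$ and solves \eqref{eqphi} with $\gamma=0$. Lemma \ref{le-lin} gives
\[
\|\phi\|_\infty\le C|\log\delta|\big(\|E\|_*+\|\phi\|_\infty^2\big).
\]
The last term can be absorbed, and the lemma follows.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BJLY} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Local uniqueness of $m$-bubbling sequences for the Gel'fand equation}, Comm. Partial Differential Equations 44 (2019).
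\bibitem{BJLY0} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Uniqueness of bubbling solutions of mean field equations}, J. Math. Pures Appl. 123 (2019).
\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).
\bibitem{CL} C.C. Chen, C.S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. 55 (2002).
\bibitem{CLZ1} Z. Cheng, H. Li, L. Zhang, \emph{Local uniqueness and non-degeneracy of blowup solutions for regular Liouville systems}, preprint.
\bibitem{CLZ2} Z. Cheng, H. Li, L. Zhang, \emph{Local uniqueness and non-degeneracy of blow up solutions to a Chern--Simons system}, arXiv:2607.01154.
\bibitem{DPR} T. D'Aprile, A. Pistoia, D. Ruiz, \emph{Asymmetric blow-up for the $SU(3)$ Toda system}, J. Funct. Anal. 271 (2016).
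\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005).
\bibitem{Do} A. Doliwa, \emph{Holomorphic curves and Toda systems}, Lett. Math. Phys. 39 (1997).
\bibitem{EGP} P. Esposito, M. Grossi, A. Pistoia, \emph{On the existence of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005).
\bibitem{GL} Y. Guo, J. Lv, \emph{Non-degeneracy and local uniqueness of bubbling solutions for a singular Liouville equation}, arXiv:2609.34815.
\bibitem{JLW} J. Jost, C.S. Lin, G. Wang, \emph{Analytic aspects of the Toda system II. Bubbling behavior and existence of solutions}, Comm. Pure Appl. Math. 59 (2006).
\bibitem{JW} J. Jost, G. Wang, \emph{Classification of solutions of a Toda system in $\R^2$}, Int. Math. Res. Not. (2002).
\bibitem{LWYang} C.S. Lin, J. Wei, W. Yang, \emph{Degree counting and shadow system for $SU(3)$ Toda system: one bubbling}, arXiv:1408.5802.
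\bibitem{LWY} C.S. Lin, J. Wei, D. Ye, \emph{Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources}, Invent. Math. 190 (2012).
\bibitem{LWZ2} C.S. Lin, J. Wei, L. Zhang, \emph{Convergence rate, location and $\partial_z^2$ condition for fully bubbling solutions to $SU(n+1)$ Toda systems}, Adv. Math. 285 (2015).
\bibitem{LWZ1} C.S. Lin, J. Wei, C. Zhao, \emph{Sharp estimates for fully bubbling solutions of a $SU(3)$ Toda system}, Geom. Funct. Anal. 22 (2012).
\bibitem{LY} C.S. Lin, S. Yan, \emph{On the mean field type bubbling solutions for Chern--Simons--Higgs equation}, Adv. Math. 338 (2018).
\bibitem{MV} E. Mukhin, A. Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. 6 (2004).
\bibitem{MPW} M. Musso, A. Pistoia, J. Wei, \emph{New blow-up phenomena for $SU(n+1)$ Toda system}, J. Differential Equations 260 (2016).
\bibitem{NS} K. Nagasaki, T. Suzuki, \emph{Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities}, Asymptotic Anal. 3 (1990).
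\bibitem{WWZ} J. Wei, L. Wu, L. Zhang, \emph{Estimates of bubbling solutions of $SU(3)$ Toda systems at critical parameters, Part 2}, arXiv:2206.08114.
\bibitem{WZ} L. Wu, L. Zhang, \emph{Uniqueness of bubbling solutions of mean field equations with non-quantized singularities}, arXiv:1906.05914.
\bibitem{Y} Y. Yang, \emph{Solitons in Field Theory and Nonlinear Analysis}, Springer, 2001.
\end{thebibliography}
\end{document}
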